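\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{as}{Assumption}
\newtheorem{lm}{Lemma}
\newtheorem{pn}{Proposition}
\theoremstyle{remark}
\newtheorem{re}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\FX}{\mathcal F_{\mathcal X}}
\newcommand{\B}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\nm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\toP}{\stackrel{\rm P}{\longrightarrow}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\title{A Short Proof of Asymptotic Normality\\ in Random Covariance Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariance regression describes how the covariance matrix of a $p$-dimensional response changes with explanatory variables $X$. Zou, Lan, Li and Tsai (2025) studied the case of random $X$. Their main theorem states that the quasi-maximum likelihood estimator is asymptotically normal when the sample size, the dimension, or both diverge. This article gives a short, self-contained proof under the same assumptions. One conditional independence identity, used twice, yields a differential equation for the characteristic function of the quasi-score. No martingale limit theorem, truncation, or earlier central limit theorem is needed. We show that a consistent local maximizer of the likelihood exists and that every consistent maximizer has the stated limit. An example shows that a global maximizer need not be consistent under these assumptions, and we give conditions under which it is.
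\end{abstract}

\noindent\textit{MSC:} Primary 62H12; secondary 60F05.

\noindent\textit{Keywords:} Covariance regression, quadratic form, quasi-maximum likelihood, Random-$X$ regression, Stein's method.

\section{Introduction}

Covariance regression uses explanatory variables to account for the variances and correlations of a multivariate response. Let $Y_1,\dots,Y_n\in\mathbb R^p$ be responses with conditional mean zero, and let $\FX$ be the $\sigma$-algebra generated by explanatory variables $X_1,\dots,X_n$. The model is
\begin{equation}\label{eq:model}
{\rm Cov}[Y_i\mid\FX]=C_{\beta_0}(X_i),\qquad i=1,\dots,n,
\end{equation}
where the family $C_\beta(\cdot)$ is known and $\beta_0\in\mathbb R^K$ is to be estimated. It includes the model of Hoff and Niu (2012) and the linear model $C_\beta(X_i)=\sum_k\beta^{(k)}X_i^{(k)}$ of Zou et al.\ (2017).

Zou, Lan, Li and Tsai (2025), cited below as ZLLT, allow the $X_i$ to be random and dependent. Their Theorem 1 gives the normal limit of the quasi-maximum likelihood estimator (QMLE) as $\max\{n,p\}\to\infty$. Our purpose is to prove that theorem simply.

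\subsection{Quadratic forms under the Fixed-$X$ and Random-$X$ settings}

The quasi-score is a centered quadratic form in the errors, and its central limit theorem (CLT) is the main difficulty. For nonrandom coefficients, the classical references are de Jong (1987) and Kelejian and Prucha (2001). The usual proof writes the form as a martingale, checks a Lyapunov condition, proves a law of large numbers (LLN) for the sum of conditional variances, and invokes a martingale CLT. This route remains in use; see, e.g., Koles\'ar et al.\ (2026). Chatterjee (2008) and Privault and Serafin (2020) instead derive bounds for quadratic forms from general normal approximation theorems.

Random coefficients have been treated in spatial autoregression by Gupta (2019) and by Liang and Zou (2025). The latter paper is closest to ZLLT, since it controls the coefficient matrix by the same norm. That norm bounds the column sums of the entrywise $L^r$-norms, while the realized column sums may be unbounded. Hence one cannot simply condition on $X$ and quote the theorem of Kelejian and Prucha. ZLLT instead develop a CLT and an LLN for random matrices in their supplement, by a proof they describe as extensive. That supplement was not available to us. We use nothing from it, and our comparison rests on the account in their main text.

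\subsection{Our contributions}

(I) We prove the required CLT directly, in about a page. The form is kept as a sum over pairs of indices. Each pair meets about $4np$ other pairs, but the $L^s$-norms of the corresponding terms add up to only $O\{(np)^{-1/2}\}$. Deleting these terms therefore creates conditional independence at a small cost. Two such deletions identify the limit. No LLN for martingale variances is needed, and H\"older's inequality absorbs the randomness of the coefficients. The three regimes of $(n,p)$ are treated together, and the LLN for the Hessian is a by-product.

(II) We bound all derivatives of the likelihood by a single random matrix, without writing out the third derivatives.

(III) We make precise which maximizer the theorem concerns. The assumptions contain no global identification condition, and the theorem is false if read as a statement about an arbitrary global maximizer. We prove it for every consistent maximizer and show that one exists. No larger class is possible, because the conclusion implies consistency.

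The underlying techniques are classical. Deleting two successive neighborhoods is the local argument of Stein (1972), in the form given by Barbour, Karo\'nski and Ruci\'nski (1989). The differential equation for the characteristic function is due to Tikhomirov (1980). Under local dependence, Chen and Shao (2004) work with moments of order in $(2,3]$, and Cai, Shao and Zhang (2026) use sums of products of norms over neighborhoods. The passage from the score to the estimator follows Cram\'er (1946). What we add is the observation that these arguments apply directly under the norm used by ZLLT.

\subsection{Organization of the paper}

Section \ref{sec:est} states the assumptions and the theorem, and then discusses global maximizers. Section \ref{sec:con} concludes. The complete proof of the theorem occupies Appendices \ref{sec:lemmas} and \ref{sec:proof}. Appendix \ref{sec:globalproof} concerns global maximizers only.

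\section{Estimation with Random Covariance Regression}\label{sec:est}

Put $N=np$, so that $\max\{n,p\}\to\infty$ means $N\to\infty$. All limits are taken along an arbitrary sequence of pairs $(n,p)$ with this property. The letter $c$ denotes finite constants that do not depend on $(n,p)$, and $\|\cdot\|$ is the Euclidean or spectral norm. Absolute values, suprema and inequalities for vectors and matrices are entrywise. For a random matrix $Z=(z_{jk})$ and $\zeta\ge1$, define
\[
\nm{Z}_\zeta=\max_k\sum_j\|z_{jk}\|_{L^\zeta},
\]
which ZLLT denote by $\nm{Z}_{L^\zeta,1}$. The symbol $C^{[m]}$ stands for any partial derivative of $C$ of order $m$ with respect to $\beta$.

\subsection{Quasi-maximum likelihood estimation under the Random-$X$ setting}

Up to an additive constant, the Gaussian quasi-log-likelihood of model \eqref{eq:model} is
\[
\ell(\beta)=-\frac12\sum_{i=1}^n\left\{\log\det C_\beta(X_i)+Y_i^\top C_\beta^{-1}(X_i)Y_i\right\}.
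\]
The following four assumptions are those of ZLLT.

\begin{as}\label{as:1}
We have $Y_i=C_{\beta_0}^{1/2}(X_i)(\eps_{i1},\dots,\eps_{ip})^\top$, with the symmetric square root. Given $\FX$, the $N$ errors $\eps_{ij}$ are independent with mean $0$ and variance $1$. For some $\eta_1>0$, $\kappa=\sup_{i,j}\|\eps_{ij}\|_{L^{4+\eta_1}}$ is finite.
\end{as}

\begin{as}\label{as:2}
The parameter space $\B\subset\mathbb R^K$ is compact, $K$ is fixed, and $\beta_0$ lies in the interior of $\B$. Almost surely, $C_\beta(X_i)$ is positive definite and three times differentiable in $\beta$ on $\B$. The matrix and these derivatives are measurable functions of $X_i$.
\end{as}

\begin{as}\label{as:3}
Let $r=2+\eta_2$ for some finite $\eta_2>8/\eta_1$. The quantities
\[
\nm{C_{\beta_0}^{1/2}(X_i)}_{\delta_cr},\qquad
\nm{\sup_{\beta\in\B}|C_\beta^{-1}(X_i)|}_{\delta_0r},\qquad
\nm{\sup_{\beta\in\B}|C_\beta^{[m]}(X_i)|}_{\delta_mr}\quad(m=1,2,3)
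\]
are bounded uniformly in $i$ and $p$, for positive constants $\delta_c,\delta_0,\delta_1,\delta_2,\delta_3$ such that
\begin{equation}\label{eq:delta}
\max\left\{\frac2{\delta_c}+\frac4{\delta_0}+\frac3{\delta_1},\ \
\frac2{\delta_c}+\frac3{\delta_0}+\frac1{\delta_1}+\frac1{\delta_2},\ \
\frac2{\delta_c}+\frac2{\delta_0}+\frac1{\delta_3}\right\}\le1.
\end{equation}
\end{as}

It is convenient to stack the data. Let $Y,\eps\in\mathbb R^N$ collect the responses and errors, and relabel the errors as $\eps_1,\dots,\eps_N$. Define the block diagonal matrices
\[
C=C_\beta={\rm diag}\{C_\beta(X_1),\dots,C_\beta(X_n)\},\qquad
\Gamma=\Gamma_\beta=C_\beta^{-1},\qquad R=C_{\beta_0}^{1/2},
\]
so that $Y=R\eps$. The norm $\nm{\cdot}_\zeta$ of a block diagonal matrix is the largest norm of a block, so the bounds of Assumption \ref{as:3} hold for the stacked matrices. Subscripts $k,l$ on $C$, $\Gamma$ and $\ell$ indicate partial derivatives in $\beta$. With $C_k$ evaluated at $\beta_0$, let $A^{(k)}=(a^{(k)}_{jj'})=\frac12R^{-1}C_kR^{-1}$. Put $\mu_j=\E[\eps_j^4\mid\FX]$, and define $K\times K$ matrices by
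\[
(V_N)_{kl}=\frac2N\tr(A^{(k)}A^{(l)}),\qquad
(\Omega_N)_{kl}=\frac1N\sum_{j=1}^N(\mu_j-3)a^{(k)}_{jj}a^{(l)}_{jj}.
\]
These are the matrices $V_{np,\rm Q}$ and $\Omega_{np,\rm Q}$ of ZLLT.

\begin{as}\label{as:4}
There are constant matrices $V$ and $\Omega$, with $V$ and $V+\Omega$ positive definite, such that $V_N\toP V$ and $\Omega_N\toP\Omega$.
\end{as}

\begin{tm}\label{tm:main}
Suppose that Assumptions \ref{as:1}--\ref{as:4} hold and that $\max\{n,p\}\to\infty$.

(i) Let $\rho_N\to0$ be constants with $\sqrt N\rho_N\to\infty$. With probability tending to one, $\ell$ has exactly one stationary point in the ball $\|\beta-\beta_0\|\le\rho_N$. This point is interior to the ball and maximizes $\ell$ over it. In particular, a consistent local maximizer exists.

(ii) Let $\hat\beta_{\rm QMLE}$ be the maximizer in (i), or any other consistent local or global maximizer of $\ell$. Then
\begin{equation}\label{eq:limit}
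\sqrt{np}\,\big(\hat\beta_{\rm QMLE}-\beta_0\big)\tod\mathcal N\big(0,\,V^{-1}+V^{-1}\Omega V^{-1}\big).
\end{equation}
\end{tm}

\noindent The proof does not use the positive definiteness of $V+\Omega$.

\subsection{Local and global maximizers}

The next remark shows that the word ``consistent'' cannot be removed from Theorem \ref{tm:main}(ii).

\begin{re}\label{re:example}
Take $p=K=1$, $\B=[-2,2]$, $\beta_0=1$, and independent standard normal errors. Let the design be nonrandom, with $C_\beta(X_1)=e^\beta$ and $C_\beta(X_i)=1+\beta^2$ for $i\ge2$. The parameter is identifiable for every $n$, and Assumptions \ref{as:1}--\ref{as:4} hold with $V_N=1/2$ and $\Omega_N=0$. However,
\[
\ell(\beta)-\ell(-\beta)=Y_1^2\sinh\beta-\beta,
\]
and $\sinh\beta<2\beta$ on $(0,2]$. On the event $\{Y_1^2\le1/2\}$, every global maximizer therefore lies in $[-2,0]$. This event has a positive probability that does not depend on $n$, so no global maximizer satisfies \eqref{eq:limit}.
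\end{re}

The usual identification condition excludes this behavior. It is expressed through the Gaussian Kullback--Leibler divergence per coordinate,
\[
D(\beta)=\frac1{2N}\left\{\tr(\Gamma_\beta C_{\beta_0})-N-\log\det(\Gamma_\beta C_{\beta_0})\right\}.
\]

\begin{pn}\label{pn:global}
Suppose that Assumptions \ref{as:1}--\ref{as:4} hold and that $\B$ is convex. Every global maximizer of $\ell$ is consistent, and hence satisfies \eqref{eq:limit}, provided that for each $\rho>0$,
\begin{equation}\label{eq:id}
\lim_{x\downarrow0}\ \limsup_{N\to\infty}\ \Prob\Big\{\inf_{\beta\in\B,\ \|\beta-\beta_0\|\ge\rho}D(\beta)\le x\Big\}=0.
\end{equation}
Condition \eqref{eq:id} holds automatically in the linear model $C_\beta(X_i)=\sum_k\beta^{(k)}X_i^{(k)}$.
\end{pn}

\section{Conclusion}\label{sec:con}

The normal limit of the QMLE in Random-$X$ covariance regression follows from conditional independence, H\"older's inequality and Taylor's formula. The moment conditions of ZLLT each enter at one place. The inequality $\eta_2>8/\eta_1$ gives the terms of the score a moment of order above two, and the three sums in \eqref{eq:delta} correspond to the three partitions of the integer $3$.

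Lemma \ref{lm:clt} below is not specific to the likelihood, so it can be applied to other estimating equations that are quadratic in the errors. We have not treated the weighted least squares theorem of ZLLT, whose hypotheses appear in their supplement, or their results on model assessment.

\appendix
\section{Proofs}

\subsection{Two technical lemmas}\label{sec:lemmas}

For an $N\times N$ matrix $A$, write $Q(A)=\eps^\top A\eps-\tr A$.

\begin{lm}\label{lm:clt}
Let Assumption \ref{as:1} hold and let $r>2+8/\eta_1$. Let $A=(a_{jk})$ be symmetric and $\FX$-measurable, with $\nm{A}_r\le M$ for a constant $M$. Put $W=N^{-1/2}Q(A)$. Then $\E W^2\le c$ and
\begin{equation}\label{eq:var}
\sigma_N^2:=\E[W^2\mid\FX]=\frac1N\Big\{2\,\tr(A^2)+\sum_j(\mu_j-3)a_{jj}^2\Big\}.
\end{equation}
If $\sigma_N^2$ converges in probability to a constant $\sigma^2$, then $W\tod\mathcal N(0,\sigma^2)$.
\end{lm}

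\begin{proof}
The condition on $r$ says that $1/r+2/(4+\eta_1)<1/2$. Fix $s\in(2,3]$ with $1/r+2/(4+\eta_1)\le1/s$. For each ordered pair $u=(j,k)$, put
\[
Z_u=N^{-1/2}a_{jk}\big(\eps_j\eps_k-\mathbf 1_{\{j=k\}}\big),\qquad w_u=\|Z_u\|_{L^s}.
\]
Then $W=\sum_uZ_u$ and $\E[Z_u\mid\FX]=0$. In set operations we identify $u$ with $\{j,k\}$, and we write $u\sim v$ if $u\cap v\ne\emptyset$. For $S\subset\{1,\dots,N\}$, let $T_S=\sum_{v:\,v\cap S\ne\emptyset}Z_v$.

\textit{Step I: Size bounds.} H\"older's inequality gives $w_u\le2\kappa^2N^{-1/2}\|a_{jk}\|_{L^r}$. As $A$ is symmetric, the $w_u$ over all pairs containing a given index add up to at most $b=4\kappa^2MN^{-1/2}$. Hence
\begin{equation}\label{eq:size}
\|T_S\|_{L^s}\le|S|\,b,\qquad\sum_uw_u\le Nb,\qquad\sum_{u\sim v}w_uw_v\le2Nb^2.
\end{equation}
Terms with disjoint pairs are conditionally uncorrelated, so
\begin{equation}\label{eq:sigma}
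\sigma_N^2=\sum_{u\sim v}\E[Z_uZ_v\mid\FX],\qquad\|\sigma_N^2\|_{L^{s/2}}\le2Nb^2=32\kappa^4M^2.
\end{equation}
In particular, $\E W^2\le c$. Formula \eqref{eq:var} holds because the terms of
\[
Q(A)=\sum_ja_{jj}(\eps_j^2-1)+2\sum_{j<k}a_{jk}\eps_j\eps_k
\]
are conditionally uncorrelated, with conditional variances $(\mu_j-1)a_{jj}^2$ and $4a_{jk}^2$.

\textit{Step II: One identity, used twice.} Let $U$ be integrable and determined by $\FX$ and $(\eps_j)_{j\in S}$, with $\E[U\mid\FX]=0$. The variable $W-T_S$ is determined by $\FX$ and the remaining errors. Conditional independence gives $\E\{Ue^{\im t(W-T_S)}\}=0$, that is,
\begin{equation}\label{eq:key}
\E\big(Ue^{\im tW}\big)=\E\big\{Ue^{\im tW}(1-e^{-\im tT_S})\big\}.
\end{equation}
Since $2<s\le3$, every real $x$ satisfies
\begin{align}
|1-e^{-\im x}-\im x|&\le\min\{2|x|,x^2\}\le2|x|^{s-1},\label{eq:e1}\\
|1-e^{-\im x}|&\le\min\{2,|x|\}\le2|x|^{s-2}.\label{eq:e2}
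\end{align}
Restrict $t$ to a bounded interval. The $O(\cdot)$ terms below are uniform in $t$, $u$, $v$ and $N$.

First apply \eqref{eq:key} with $U=Z_u$ and $S=u$, and use \eqref{eq:e1}. By H\"older's inequality and \eqref{eq:size}, $\E(|Z_u||T_u|^{s-1})\le w_u(2b)^{s-1}$. Therefore
\begin{equation}\label{eq:first}
\E\big(Z_ue^{\im tW}\big)=\im t\sum_{v:\,v\sim u}\E\big(Z_uZ_ve^{\im tW}\big)+O(w_ub^{s-1}).
\end{equation}

Next apply \eqref{eq:key} with $U=Z_uZ_v-\E[Z_uZ_v\mid\FX]$ and $S=u\cup v$, and use \eqref{eq:e2}. Here $\|U\|_{L^{s/2}}\le2w_uw_v$, so $\E(|U||T_S|^{s-2})\le2w_uw_v(4b)^{s-2}$. Therefore
\begin{equation}\label{eq:second}
\E\big(Z_uZ_ve^{\im tW}\big)=\E\big(\E[Z_uZ_v\mid\FX]\,e^{\im tW}\big)+O(w_uw_vb^{s-2}).
\end{equation}

Substitute \eqref{eq:second} into \eqref{eq:first} and sum over $u$. By \eqref{eq:size}, the total error is $O(Nb^s)=O(N^{1-s/2})$. By \eqref{eq:sigma}, the characteristic function $\varphi(t)=\E e^{\im tW}$ thus satisfies
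\begin{equation}\label{eq:ode}
\varphi'(t)=\im\,\E\big(We^{\im tW}\big)=-t\,\E\big(\sigma_N^2e^{\im tW}\big)+O(N^{1-s/2}).
\end{equation}

\textit{Step III: The limit.} The variables $\sigma_N^2$ are bounded in $L^{s/2}$ with $s/2>1$, so $\sigma_N^2\toP\sigma^2$ implies $\E|\sigma_N^2-\sigma^2|\to0$. By \eqref{eq:ode},
\[
\frac{d}{dt}\big\{e^{\sigma^2t^2/2}\varphi(t)\big\}=e^{\sigma^2t^2/2}\big\{\varphi'(t)+\sigma^2t\varphi(t)\big\}\longrightarrow0
\]
uniformly on bounded intervals. Since $\varphi(0)=1$, we obtain $\varphi(t)\to e^{-\sigma^2t^2/2}$ for every $t$. L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{lm}\label{lm:env}
Under Assumptions \ref{as:1}--\ref{as:3}, there is a random matrix $F\ge0$ with $\nm{F}_r\le c$ such that, for all $\beta\in\B$,
\[
|R\,\Gamma^{[m]}R|\le F\quad(0\le m\le3),\qquad|(\log\det C)^{[m]}|\le\tr F\quad(1\le m\le3).
\]
Moreover, $L=N^{-1}(\tr F+|\eps|^\top F|\eps|)$ satisfies $\E L\le c$.
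\end{lm}

\begin{proof}
By the inequalities of Minkowski and H\"older, and because the maximum column sum norm is submultiplicative,
\begin{equation}\label{eq:product}
\nm{G_1\cdots G_d}_r\le\nm{G_1}_{\zeta_1}\cdots\nm{G_d}_{\zeta_d}\qquad\text{if }\ \zeta_1^{-1}+\dots+\zeta_d^{-1}\le r^{-1}.
\end{equation}
Give $R$, $\Gamma$ and $C^{[m]}$ the weights $1/\delta_c$, $1/\delta_0$ and $1/\delta_m$, respectively. In a product of such factors, replace each factor by the supremum over $\beta$ of its absolute value. The resulting matrix dominates the product. By \eqref{eq:product} and Assumption \ref{as:3}, its norm $\nm{\cdot}_r$ is at most $c$ whenever the total weight is at most $1$.

We have $\Gamma_k=-\Gamma C_k\Gamma$ and $(\log\det C)_k=\tr(\Gamma C_k)$. By the product rule, $R\,\Gamma^{[m]}R$ and $(\log\det C)^{[m]}$ are signed sums of boundedly many terms of the respective forms
\[
R\,\Gamma C^{[m_1]}\cdots\Gamma C^{[m_\nu]}\Gamma R\qquad\text{and}\qquad\tr\big(\Gamma C^{[m_1]}\cdots\Gamma C^{[m_\nu]}\big),
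\]
where the $m_j$ are positive integers with sum $m$. For $m=3$, the partitions $1+1+1$, $1+2$ and $3$ give the first form exactly the three weights in \eqref{eq:delta}. Every other product that occurs has a smaller weight, since its list of factors is contained in one of these three lists. Let $F$ be the sum of the dominating matrices of all these products, counted with multiplicity.

Finally, $1/r+2/(4+\eta_1)<1$, so H\"older's inequality gives $\E L\le(1+\kappa^2)\nm{F}_r$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}\label{sec:proof}

\textit{Step I: The score and the Hessian.} Differentiating $2\ell=-\log\det C-Y^\top\Gamma Y$ gives
\[
2\ell_k=-\tr\{\Gamma_k(YY^\top-C)\},\qquad
2\ell_{kl}=-\tr\{\Gamma_{kl}(YY^\top-C)\}-\tr(\Gamma C_k\Gamma C_l).
\]
At $\beta_0$ we have $YY^\top-C=R(\eps\eps^\top-I_N)R$ and $-\frac12R\Gamma_kR=A^{(k)}$. Thus
\begin{equation}\label{eq:derivs}
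\ell_k(\beta_0)=Q(A^{(k)}),\qquad\ell_{kl}(\beta_0)=-\tfrac12Q(R\Gamma_{kl}R)-N(V_N)_{kl}.
\end{equation}
The matrices inside $Q$ are symmetric and $\FX$-measurable. By Lemma \ref{lm:env}, they satisfy the norm bound of Lemma \ref{lm:clt}.

For $h\in\mathbb R^K$, apply Lemma \ref{lm:clt} to $A=\sum_kh_kA^{(k)}$. By \eqref{eq:var} and Assumption \ref{as:4}, $\sigma_N^2=h^\top(V_N+\Omega_N)h\toP h^\top(V+\Omega)h$. The Cram\'er--Wold device yields
\begin{equation}\label{eq:score}
N^{-1/2}\nabla\ell(\beta_0)\tod\mathcal N(0,V+\Omega).
\end{equation}
The second moment bound of Lemma \ref{lm:clt} gives $Q(R\Gamma_{kl}R)=O_{\rm P}(\sqrt N)$. Hence $e_N=\|N^{-1}\nabla^2\ell(\beta_0)+V\|\toP0$. By Lemma \ref{lm:env}, every third derivative of $\ell/N$ is at most $L$ in absolute value. The mean value theorem now shows that, on a fixed ball about $\beta_0$ inside $\B$,
\begin{equation}\label{eq:hess}
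\|N^{-1}\nabla^2\ell(\beta)+V\|\le e_N+cL\|\beta-\beta_0\|,\qquad e_N=o_{\rm P}(1),\quad L=O_{\rm P}(1).
\end{equation}

\textit{Step II: Proof of (i).} Let $\lambda>0$ be the smallest eigenvalue of $V$. By \eqref{eq:hess}, with probability tending to one, all eigenvalues of $N^{-1}\nabla^2\ell$ are at most $-\lambda/2$ throughout the ball of radius $\rho_N$. Then $\ell$ is strictly concave on the ball, and on its boundary
\[
\ell(\beta)-\ell(\beta_0)\le\rho_N\|\nabla\ell(\beta_0)\|-\lambda N\rho_N^2/4.
\]
The right side is negative with probability tending to one, by \eqref{eq:score} and $\sqrt N\rho_N\to\infty$. The maximum over the ball is then attained at an interior point. By strict concavity, this is the only stationary point in the ball.

\textit{Step III: Proof of (ii).} Write $\hat\beta=\hat\beta_{\rm QMLE}$. By consistency, with probability tending to one, $\hat\beta$ is interior to the ball on which \eqref{eq:hess} holds. It is then a stationary point, so
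\[
0=N^{-1/2}\nabla\ell(\beta_0)+H\sqrt N(\hat\beta-\beta_0),\qquad
H=\frac1N\int_0^1\nabla^2\ell\{\beta_0+t(\hat\beta-\beta_0)\}\,dt.
\]
By \eqref{eq:hess}, $H\toP-V$. Slutsky's theorem and \eqref{eq:score} give the limit $\mathcal N\{0,V^{-1}(V+\Omega)V^{-1}\}$, which is \eqref{eq:limit}. \qed

\subsection{Proof of Proposition \ref{pn:global}}\label{sec:globalproof}

The first part is the standard argument by uniform convergence; see Newey (1991). We have
\begin{equation}\label{eq:split}
N^{-1}\{\ell(\beta_0)-\ell(\beta)\}=D(\beta)+\Delta(\beta),\qquad\Delta(\beta)=(2N)^{-1}Q(R\Gamma_\beta R-I_N).
\end{equation}
Lemmas \ref{lm:clt} and \ref{lm:env} give $\Delta(\beta)\toP0$ for each $\beta$. Lemma \ref{lm:env} also shows that $\Delta$ is $cL$-Lipschitz on the convex set $\B$. Covering $\B$ by finitely many small balls gives $\sup_\B|\Delta|\toP0$. A global maximizer $\hat\beta$ satisfies $D(\hat\beta)\le\sup_\B|\Delta|$, so \eqref{eq:id} implies its consistency.

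Now let the model be linear, and let $\beta_0+h\in\B$. Denote the eigenvalues of $R^{-1}C_{\beta_0+h}R^{-1}$ by $1+\theta_j>0$. For $0\le t\le1$, those of $R^{-1}C_{\beta_0+th}R^{-1}$ are $1+t\theta_j$, and so
\[
\frac{d}{dt}D(\beta_0+th)=\frac1{2N}\sum_j\frac{t\theta_j^2}{(1+t\theta_j)^2}\ge0.
\]
Thus $D$ is nondecreasing along rays from $\beta_0$. By \eqref{eq:derivs} and \eqref{eq:split}, $D(\beta_0)=0$, $\nabla D(\beta_0)=0$ and $\nabla^2D(\beta_0)=V_N$. By Lemma \ref{lm:env}, the third derivatives of $D$ are at most $L$ in absolute value. For every sufficiently small $\tau\in(0,\rho]$, Taylor's formula therefore gives
\[
\inf_{\beta\in\B,\ \|\beta-\beta_0\|\ge\rho}D(\beta)\ \ge\inf_{\|\beta-\beta_0\|=\tau}D(\beta)\ \ge\ \tau^2\{\lambda_{\min}(V_N)/2-cL\tau\}.
\]
By Assumption \ref{as:4} and Markov's inequality for $L$, the last expression exceeds $\lambda\tau^2/8$ with probability at least $1-c\tau-o(1)$. Letting $\tau\downarrow0$ proves \eqref{eq:id}. \qed

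\section*{References}

\begin{description}
\item Barbour, A. D., Karo\'nski, M. and Ruci\'nski, A. (1989). ``A central limit theorem for decomposable random variables with applications to random graphs,'' \textit{Journal of Combinatorial Theory, Series B}, 47, 125--145.

\item Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). ``Refined Berry--Esseen bounds under local dependence,'' arXiv:2602.02217.

\item Chatterjee, S. (2008). ``A new method of normal approximation,'' \textit{The Annals of Probability}, 36, 1584--1610.

\item Chen, L. H. Y. and Shao, Q.-M. (2004). ``Normal approximation under local dependence,'' \textit{The Annals of Probability}, 32, 1985--2028.

\item Cram\'er, H. (1946). \textit{Mathematical Methods of Statistics}, Princeton University Press.

\item de Jong, P. (1987). ``A central limit theorem for generalized quadratic forms,'' \textit{Probability Theory and Related Fields}, 75, 261--277.

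\item Gupta, A. (2019). ``Estimation of spatial autoregressions with stochastic weight matrices,'' \textit{Econometric Theory}, 35, 417--463.

\item Hoff, P. D. and Niu, X. (2012). ``A covariance regression model,'' \textit{Statistica Sinica}, 22, 729--753.

\item Kelejian, H. H. and Prucha, I. R. (2001). ``On the asymptotic distribution of the Moran I test statistic with applications,'' \textit{Journal of Econometrics}, 104, 219--257.

\item Koles\'ar, M., Min, P., Wang, W. and Zhang, Y. (2026). ``Cluster-robust inference for quadratic forms,'' arXiv:2602.13537.

\item Liang, X. and Zou, T. (2025). ``Quasi-score matching estimation for spatial autoregressive model with random weights matrix and regressors,'' arXiv:2305.19721v2.

\item Newey, W. K. (1991). ``Uniform convergence in probability and stochastic equicontinuity,'' \textit{Econometrica}, 59, 1161--1167.

\item Privault, N. and Serafin, G. (2020). ``Berry--Esseen bounds for functionals of independent random variables,'' arXiv:2010.04387.

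\item Stein, C. (1972). ``A bound for the error in the normal approximation to the distribution of a sum of dependent random variables,'' \textit{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, 2, 583--602.

\item Tikhomirov, A. N. (1980). ``On the convergence rate in the central limit theorem for weakly dependent random variables,'' \textit{Theory of Probability and Its Applications}, 25, 790--809.

\item Zou, T., Lan, W., Li, R. and Tsai, C.-L. (2025). ``Fixed and random covariance regression analyses,'' arXiv:2501.03753.

\item Zou, T., Lan, W., Wang, H. and Tsai, C.-L. (2017). ``Covariance regression analysis,'' \textit{Journal of the American Statistical Association}, 112, 266--281.
\end{description}

\end{document}
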